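\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Distortion in graph manifolds of arbitrary dimension]{Distortion of surfaces in graph manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the distortion of every horizontal submanifold of a graph manifold of any dimension. It is $n^2$ times the growth of a matrix-valued dilation, and when the fibers are $d$--dimensional tori the possibilities are exactly $n^2,\dots,n^{d+1}$ and $2^n$. For surfaces that are not horizontal there is no such list. Irrational powers of $n$ occur in dimension four, $2^{\sqrt n}$ and a set of powers dense in $[4,\infty)$ occur in dimension five, and no algorithm decides whether a given surface is exponentially distorted.
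\end{abstract}

\maketitle

\section{Introduction}

The large-scale geometry of a surface in a $3$--manifold is closely tied to its behavior in finite covers. Hruska--Nguyen \cite{HN19} proved that a horizontal surface in a $3$--dimensional graph manifold has quadratic distortion when it is virtually embedded, and exponential distortion otherwise. The two cases are distinguished by the dilation of Rubinstein--Wang \cite{RW98}, a homomorphism from the surface group to $\Q^*$. Nguyen \cite{Ngu19} went on to treat surfaces that need not be horizontal, and Nguyen--Sun \cite{NS20} treated all finitely generated subgroups. In a $3$--dimensional graph manifold group, only the functions $n$, $n^2$ and $2^n$ occur.

Here the \emph{distortion} $\Delta_H^G(n)$ of a finitely generated subgroup $H\le G$ is the largest $H$--length of an element of $H$ whose $G$--length is at most $n$. The distortion of a $\pi_1$--injective submanifold is that of its fundamental group.

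Graph manifolds exist in all dimensions \cite{BK00,FLS15}. They are glued from pieces $F\times T^d$, where the base $F$ is a truncated cusped hyperbolic manifold of dimension $m\ge 2$. A submanifold is \emph{horizontal} if its parts in the pieces cover the bases (see Section~\ref{sec:graph}). The classical case is $m=2$, $d=1$.

\begin{ques}\label{ques}
What is the distortion of a surface, or of a horizontal submanifold, in a graph manifold of higher dimension? Is it always equivalent to a polynomial or to an exponential function?
\end{ques}

Where two pieces meet, the fibers on both sides are complementary to a horizontal submanifold $S$, so projection along $S$ identifies them. These identifications define the \emph{dilation} $w\colon\pi_1(S)\to\GL_d(\Q)$. The directions common to all fibers in the universal cover form an invariant subspace $U\subset\R^d$. We call the induced representation $\bar w$ on $\R^d/U$ the \emph{reduced dilation}.

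\begin{thm}\label{thm:main}
Let $S\looparrowright N$ be a horizontal submanifold of a graph manifold with $d$--dimensional fibers. Let $G=\pi_1(N)$ and $H=\pi_1(S)$. Then
\[
 \Delta_H^G(n)\sim n^2\,\omega(n),\qquad\text{where}\quad
 \omega(n)=\max\bigl\{\,\|\bar w(h)\| \bigm| |h|_H\le n\,\bigr\}.
\]
More explicitly:
\begin{enumerate}
\item If some $\bar w(h)$ has an eigenvalue off the unit circle, then the distortion is exponential.
\item Otherwise the distortion is $n^{k+2}$, where $k\le d-1$ is the largest integer with $J^k\neq0$, and $J$ is the Jacobson radical of the real algebra spanned by $\bar w(H)$.
\end{enumerate}
In particular, the distortion is quadratic if and only if $\bar w$ has bounded image.
\end{thm}

No curvature or irreducibility hypothesis is made, and the pieces of $N$ may themselves be distorted. For $m=2$ and $d=1$ we recover the theorem of Hruska--Nguyen (Remark~\ref{rem:three}). For $d\ge2$ the list in Theorem~\ref{thm:main} is sharp, and separability no longer determines the distortion. By \emph{nonpositively curved} we always mean locally $\CAT(0)$.

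\begin{thm}\label{thm:all}
Let $d\ge2$. Each of $n^2,\dots,n^{d+1}$ and $2^n$ is the distortion of a closed, embedded, horizontal surface with separable fundamental group in a closed nonpositively curved graph manifold of dimension $d+2$.
\end{thm}

One would like to drop the word ``horizontal,'' as was done in dimension three. The exponential upper bound does survive.

\begin{thm}\label{thm:exp}
If the bases of a graph manifold $N$ are surfaces, then every finitely generated subgroup of $\pi_1(N)$ is at most exponentially distorted.
\end{thm}

However, the second part of Question~\ref{ques} has a negative answer in every dimension above three. In the next theorem all bases are surfaces. Taking products with circles gives the same functions in all higher dimensions.

\begin{thm}\label{thm:exotic}
The following functions are distortions of closed, embedded, $\pi_1$--injective surfaces in closed graph manifolds:
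\begin{enumerate}
\item $n^{\log_2(2r)}$ for every integer $r\ge2$, in dimension four;
\item $2^{\sqrt n}$, and $n^{4+\log_3a}$ for every rational $a>1$, in nonpositively curved graph manifolds of dimension five.
\end{enumerate}
\end{thm}

In fact there can be no effective classification.

\begin{thm}\label{thm:undecidable}
From an integer polynomial $P$ in several variables one can effectively construct a closed $\pi_1$--injective surface in a closed nonpositively curved graph manifold, whose distortion is exponential if $P$ has an integer zero and is bounded by a polynomial otherwise. Hence it is undecidable whether such a surface is exponentially distorted.
\end{thm}

We do not characterize the separable horizontal submanifolds when $d\ge2$. We also leave open whether distortion that is superpolynomial and subexponential occurs in dimension four.

\subsection{Connections to previous work}

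The proof of Theorem~\ref{thm:main} builds on \cite{HN19}. Our upper bound follows a point's displacement from $S$ along the fibers, which is a vector-valued form of their argument. Our lower bound uses a variant of their double spiral, which was inspired by work of Woodhouse \cite{Woo16}. The new point is that the spiral can cross many walls without changing its accumulated dilation, and this is what gives a sharp answer for noncommuting matrices. Nguyen \cite{Ngu26} recently extended the trichotomy $n$, $n^2$, $2^n$ to subgroups of linearly growing free-by-cyclic groups. There the fibers are again circles and the dilation is a scalar.

The integrality of the exponent comes from Proposition~\ref{prop:growth}, on the growth of norms in a linear group. For semigroups of integer matrices the corresponding fact is due to Bell--Coons--Hare \cite{BCH16}, and for real semigroups it is false \cite{PJ15}. We need it for groups of rational matrices and include a proof. Two of its ingredients are known: the structure of groups with all eigenvalues on the unit circle \cite{CG74}, and the linear growth of unbounded orbits of Euclidean isometry groups (see \cite{BF21}).

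Exotic distortion functions are familiar in other groups, for instance in products of free groups \cite{OS01} and in hyperbolic groups \cite{DR}. Theorem~\ref{thm:exotic}(1) transplants the snowflake construction of Brady--Bridson \cite{BB00} and relies on distorted fibers. Theorems~\ref{thm:exotic}(2) and~\ref{thm:undecidable} use a different mechanism, in which vertical annuli impose linear conditions on the displacement. The ambient manifolds there are higher-dimensional versions of the flip manifolds of Kapovich--Leeb \cite{KL98}.

\subsection{Overview}
Section~\ref{sec:prelim} fixes conventions and computes the growth of linear groups. Section~\ref{sec:paths} estimates distances inside a horizontal submanifold, and Section~\ref{sec:graph} introduces the dilation. The lower and upper bounds of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, and the latter also contains the proof of Theorem~\ref{thm:exp}. All examples are constructed in Section~\ref{sec:examples}.

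\section{Preliminaries}\label{sec:prelim}

The letters $C$ and $c$ denote positive constants that depend on the fixed data but not on $n$. They may change from line to line.

\begin{defn}
For nondecreasing functions we write $f\preceq g$ if $f(n)\le Cg(Cn+C)+Cn+C$ for some $C$, and $f\sim g$ if $f\preceq g\preceq f$.
\end{defn}

Up to $\sim$, distortion is independent of generating sets and is unchanged on passing to subgroups of finite index. By the \v{S}varc--Milnor lemma it can be computed in any geodesic spaces on which the two groups act properly and cocompactly.

\begin{defn}[Steps]\label{def:steps}
Let $X$ be the universal cover of a compact manifold that is cut into pieces along two-sided $\pi_1$--injective hypersurfaces. Then $X$ is a union of spaces $X_v$ indexed by the vertices of a tree, and adjacent ones meet in spaces $X_e$ indexed by the edges. A \emph{marked point} is a pair $(x,v)$ with $x\in X_v$. A \emph{step} either moves $x$ along a path of length at most $1$ in $X_v$, or, if $x\in X_e$, replaces $v$ by the other endpoint of $e$.
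\end{defn}

Marked points at distance at most $n$ are joined by at most $Cn+C$ steps. To see this, fix a chain of steps for each generator of the fundamental group and apply the \v{S}varc--Milnor lemma.

\begin{prop}\label{prop:growth}
Let $W\ne0$ be a finite-dimensional real vector space and let $\Lambda\le\GL(W)$ be finitely generated. Let $\omega(n)$ be the largest norm of an element of word length at most $n$. If some element has an eigenvalue off the unit circle, then $\omega$ grows exponentially. Otherwise $cn^k\le\omega(n)\le Cn^k$ for $n\ge1$, where $J$ is the radical of the algebra $\A$ spanned by $\Lambda$ and $k$ is the largest integer with $J^k\neq0$. Moreover $k<\dim W$.
\end{prop}

\begin{proof}
The first case follows by taking powers of an element or of its inverse. So assume that all eigenvalues have modulus one. Fix a finite symmetric generating set $\Sigma$ containing $1$. The chain $W\supsetneq JW\supsetneq\dots\supsetneq J^kW\ne0$ shows that $k<\dim W$.

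By Wedderburn's principal theorem, $\A=\A_0\oplus J$ for a semisimple subalgebra $\A_0$. Let $s\colon\A\to\A_0$ be the projection. The kernel of the form $\tr(ab)$ on $\A$ is $J$, and $|\tr(gh)|\le\dim W$ for $g,h\in\Lambda$. Since $\Lambda$ spans $\A$, the group $s(\Lambda)$ is bounded.

Write each generator as $t=s(t)+j_t$ with $j_t\in J$, and expand a product of $n$ generators. Terms with more than $k$ factors $j_t$ vanish. There are $O(n^k)$ other terms. Each is a product of at most $k$ factors $j_t$ and at most $k+1$ elements of $s(\Lambda)$, so it is bounded. Thus $\omega(n)\le Cn^k$.

For the lower bound we may assume $k\ge1$. The group $\Lambda$ acts on $M=J/J^2$ by $g\cdot y=s(g)ys(g)^{-1}$, and we choose an invariant inner product. The class $\beta(g)\in M$ of $gs(g)^{-1}-1$ satisfies $\beta(gh)=\beta(g)+g\cdot\beta(h)$. Let $y_0$ minimize the nonnegative quadratic function $\sum_{t\in\Sigma}|\beta(t)+t\cdot y-y|^2$ on $M$, and put
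\[
 b(g)=\beta(g)+g\cdot y_0-y_0 .
\]
Then $b(gh)=b(g)+g\cdot b(h)$. Differentiating at the minimum, and using the symmetry of $\Sigma$, gives $\sum_{t\in\Sigma}b(t)=0$. Let $L$ be the span of $b(\Lambda)$. It is a $\Lambda$--invariant subspace of $M$.

{\bf Claim 1:} Multiplication $\mu\colon L\times\dots\times L\to J^k$ of $k$ factors is not zero.

This map is well defined because $J^{k+1}=0$. Modulo $J^2$ we have
\[
 g=b(g)s(g)+\bigl(s(g)+y_0s(g)-s(g)y_0\bigr).
\]
So $\A/J^2$ is spanned by $L\A_0\subset M$ together with a linear image of $\A_0$. Counting dimensions gives $L\A_0=M$. Invariance of $L$ gives $\A_0L=L\A_0$. Hence $J^k$ is spanned by products $\mu(y_1,\dots,y_k)a$ with $a\in\A_0$, and the claim follows.

{\bf Claim 2:} For each linear functional $\ell$ on $L$ and each $n$, some $g$ of length at most $Cn$ satisfies $\ell(b(g))\ge cn\|\ell\|$.

Choose $r$ such that $b(\Sigma^r)$ spans $L$. By the cocycle identity, the average of $b(t_1\cdots t_r)$ over all $t_1,\dots,t_r\in\Sigma$ is zero. So every nonzero functional takes a positive value on $b(\Sigma^r)$, and by compactness its maximum there is at least $c$ times its norm. Given $g$, apply this to $y\mapsto\ell(g\cdot y)$, which has the same norm as $\ell$. We find $h\in\Sigma^r$ with $\ell(b(gh))\ge\ell(b(g))+c\|\ell\|$. Repeating $n$ times proves the claim.

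Now apply Claim~2 to the variables of a nonzero matrix entry of $\mu$, one at a time. We obtain $g_1,\dots,g_k$ of length at most $Cn$ with
\[
 \|\mu(b(g_1),\dots,b(g_k))\|\ge cn^k .
\]
Each $b(g_i)$ is the class of an element $g_ia_i+a_i'\in J$, where $a_i,a_i'\in\A$ are bounded. Bounded elements of $\A$ are linear combinations, with bounded coefficients, of a fixed finite subset of $\Lambda$. So the product is a linear combination of elements of length at most $Cn$, and the sum of the absolute values of the coefficients is bounded. Therefore $\omega(Cn)\ge cn^k$.
\end{proof}

\section{Paths in unions of hyperbolic manifolds}\label{sec:paths}

A \emph{truncated hyperbolic manifold} is obtained from a complete, noncompact, finite-volume hyperbolic manifold by deleting disjoint horospherical neighborhoods of its cusps. In dimension two, these are the compact surfaces with nonempty boundary and negative Euler characteristic.

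In this section $S$ is a compact connected manifold glued from finitely many truncated hyperbolic manifolds along boundary components. Its universal cover $\tilde S$ is a tree of blocks $S_v$ that meet along sets $S_e$. We write $\dist_e$ for the path metric of $S_e$.

\begin{lem}\label{lem:choice}
There is a constant $\rho$ with the following property. For each edge $e$ at a vertex $v$, every point of $S_v$ is joined, by paths in $S_v$ of length at most $\rho$, to two distinct translates of $S_e$ under the stabilizer of $v$.
\end{lem}

\begin{proof}
The stabilizer acts cocompactly on $S_v$ and does not preserve $S_e$. There are finitely many orbits of pairs $(v,e)$.
\end{proof}

\begin{lem}\label{lem:chain}
Let $e_1,\dots,e_k$ be an edge path without backtracking, with vertices $v_0,\dots,v_k$. Let $a_i,b_i\in S_{e_i}$ for $1\le i\le k$, let $b_0\in S_{v_0}$, and let $a_{k+1}\in S_{v_k}$. Suppose that each $b_i$ is joined to $a_{i+1}$ by a path in $S_{v_i}$ of length at most $\rho$. Then
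\[
 \sum_{i=1}^k\dist_{e_i}(a_i,b_i)\le C\bigl(\dist_{\tilde S}(b_0,a_{k+1})+k\bigr),
\]
where $C$ depends only on $S$ and $\rho$.
\end{lem}

\begin{proof}
Let $v$ be an endpoint of $e$. Place $S_v$ in the upper half-space so that $S_e$ is the horosphere at height one. Vertical projection $p_{e,v}\colon S_v\to S_e$ is Lipschitz. It sends each other boundary component to a set of bounded diameter, since horoballs below height one have Euclidean diameter at most one. The constants are uniform.

We define a point $r_e(x,v)\in S_e$ for each marked point. If $v$ is an endpoint of $e$, put $r_e(x,v)=p_{e,v}(x)$. Otherwise the geodesic from $v$ to $e$ reaches an endpoint $v'$ of $e$ along an edge $f\neq e$. In that case let $r_e(x,v)$ be a point of $p_{e,v'}(S_f)$, chosen once for each pair $(e,f)$.

A step within $S_v$ changes $r_e$ only if $v$ is an endpoint of $e$. A step across $S_f$ changes $r_e$ only if $f$ is adjacent to $e$. In both cases the change is at most $C$. Thus each step changes at most four of the points $r_{e_1},\dots,r_{e_k}$, each by at most $C$. It follows that
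\[
 \sum_i\dist_{e_i}\bigl(r_{e_i}(b_0,v_0),\,r_{e_i}(a_{k+1},v_k)\bigr)\le C\dist_{\tilde S}(b_0,a_{k+1})+C.
\]
Finally, $r_{e_i}(b_0,v_0)$ is within $C$ of $p_{e_i,v_{i-1}}(b_{i-1})$, and hence within $C$ of $a_i$. Likewise $r_{e_i}(a_{k+1},v_k)$ is within $C$ of $b_i$.
\end{proof}

\section{Graph manifolds and horizontal submanifolds}\label{sec:graph}

\begin{defn}
Fix $m\ge2$ and $d\ge1$. A \emph{graph manifold} is a compact connected manifold $N$ obtained from finitely many pieces $F\times T^d$ by gluing pairs of boundary tori with affine diffeomorphisms. Each base $F$ is a truncated hyperbolic $m$--manifold whose boundary components are tori. We require that at least one gluing does not match the fibers $T^d$.
\end{defn}

Let $G=\pi_1(N)$ and let $\mathbf T$ be the Bass--Serre tree. The universal cover $\tilde N$ is a union of \emph{chambers} $X_v=\tilde F_v\times\R^d$, which meet along \emph{walls} $X_e$. The stabilizer $G_v$ is $\pi_1(F_v)\times Z_v$, where $Z_v\cong\Z^d$ is the fiber group. Put $V_v=Z_v\otimes\R$ and $V_e=G_e\otimes\R$. The wall $X_e$ is an affine space over $V_e$, and $V_v\subset V_e$ when $v$ is an endpoint of $e$. We choose Euclidean norms $|\cdot|_v$ on $V_v$ and $|\cdot|$ on $V_e$, equivariantly under $G$.

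\begin{defn}
Let $S$ be a compact connected $m$--manifold. A proper immersion $S\looparrowright N$, transverse to the gluing tori, is \emph{horizontal} if the following holds. Cut $S$ into \emph{blocks} along the preimage of these tori. Then for each block, the immersion followed by the projection $F\times T^d\to F$ is a covering map.
\end{defn}

Fix a horizontal submanifold and let $H=\pi_1(S)$. The universal cover of a block is the graph of a function $\tilde F_v\to\R^d$, so it has exactly one boundary component in each wall of $X_v$. The map from the dual tree of $\tilde S$ to $\mathbf T$ is therefore locally bijective, and hence an isomorphism (compare \cite[Section~6]{HN19}). It follows that $\tilde S$ embeds in $\tilde N$, that $H$ injects into $G$, and that $H\backslash\mathbf T$ is finite. The group $H_v=H\cap G_v$ acts freely and cocompactly on $\tilde F_v$. If $e$ joins $v$ to $v'$, then $C_e=(H\cap G_e)\otimes\R$ satisfies
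\[
 V_e=C_e\oplus V_v=C_e\oplus V_{v'} .
\]

Only the subgroup $H$ matters, so we replace $\tilde S$ by a straightened copy. Choose, equivariantly under $H$, an affine subspace $S_e\subset X_e$ parallel to $C_e$ for each edge. Using a partition of unity on $H_v\backslash\tilde F_v$, extend these equivariantly to graphs $S_v\subset X_v$ of smooth functions $\varphi_v\colon\tilde F_v\to\R^d$. By cocompactness the $\varphi_v$ are uniformly Lipschitz. From now on $\tilde S=\bigcup S_v$, with its path metric. The group $H$ acts on it freely and cocompactly, and Section~\ref{sec:paths} applies to the quotient.

\begin{defn}[Dilation]
For an edge $e$ from $v$ to $v'$, write each $u\in V_v$ as
\[
 u=\lambda_e(u)+A_e(u),\qquad \lambda_e(u)\in C_e,\quad A_e(u)\in V_{v'} .
\]
The isomorphisms $A_e$ are rational, and reversing $e$ inverts $A_e$. Since $\mathbf T$ is a tree, they identify all the spaces $V_v$ with a single space $V=V_{v_0}$. Thus $V$ carries a family of norms $|\cdot|_v$ and a family of linear maps $\lambda_e$. The identifications are $H$--equivariant, so $H$ acts on $V$. This action is the \emph{dilation} $w$.

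The subspace $U=\bigcap_e\ker\lambda_e$ is invariant. The \emph{reduced dilation} $\bar w$ is the action on $V/U$. We write $\bar u$ for the image of $u$ in $V/U$, and we give $V/U$ the quotient norms.
\end{defn}

The kernel of $\lambda_e$ is $V_v\cap V_{v'}$. So $U$ is the span of $\bigcap_vZ_v$, and $U\ne V$ because some gluing does not match the fibers. Each $H_v$ centralizes $Z_v$ and so acts trivially on $V$. By construction,
\begin{equation}\label{eq:equiv}
 |w(h)u|_{hv}=|u|_v,\qquad |\lambda_{he}(w(h)u)|=|\lambda_e(u)|,\qquad |\lambda_e(u)|\le C|\bar u|_v ,
\end{equation}
where in the last inequality $v$ is an endpoint of $e$.

\begin{rem}\label{rem:three}
Every $3$--dimensional graph manifold has a finite cover of the above form, with $m=2$ and $d=1$ \cite{KL98}. Here $U=0$. If $C_e$ is spanned by $af+bf'$, where $f$ and $f'$ are the two fibers, then $A_e(f)=-(b/a)f'$. So $|w|$ is the dilation of Rubinstein--Wang, up to inversion. It is trivial exactly when $S$ is virtually embedded \cite[Theorem~2.3]{RW98}. Theorem~\ref{thm:main} thus contains the main theorem of \cite{HN19}.
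\end{rem}

\begin{defn}[Displacement]
For $x=(p,t)\in X_v$, let $\pi_v(x)=(p,\varphi_v(p))\in S_v$ and $\delta_v(x)=t-\varphi_v(p)\in V_v$. We call $\delta_v(x)$ the \emph{displacement} of $x$.
\end{defn}

The maps $\pi_v$ and $\delta_v$ are uniformly Lipschitz on $X_v$, where we use $|\cdot|_v$ on the target of $\delta_v$. The level sets of $\delta_v$ are translates of $S_v$. If $e$ goes from $v$ to $v'$ and $x\in X_e$, then comparing the two decompositions of $x$ gives
\begin{equation}\label{eq:wall}
 \delta_{v'}(x)=A_e\delta_v(x),\qquad \pi_{v'}(x)-\pi_v(x)=\lambda_e(\delta_v(x)).
\end{equation}
In particular the $\delta_v$ combine into a continuous map $\delta\colon\tilde N\to V$ with $\delta^{-1}(0)=\tilde S$.

\begin{lem}\label{lem:norms}
If $v$ and $v'$ are at distance at most $n$ in $\mathbf T$, where $n\ge1$, then $|\bar u|_{v'}\le C\omega(Cn)\,|\bar u|_v$ for all $u\in V$.
\end{lem}

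\begin{proof}
Let $\mathbf T_0$ be a finite subtree whose $H$--translates cover $\mathbf T$. The elements $g\in H$ for which $g\mathbf T_0$ meets $\mathbf T_0$ form finitely many cosets of vertex stabilizers. So $w$ takes finitely many values on them. If $v\in h\mathbf T_0$ and $v'\in h'\mathbf T_0$, then $w(h'^{-1}h)$ is a product of at most $n+2$ of these values. Now apply \eqref{eq:equiv}, noting that the norms at the vertices of $\mathbf T_0$ are comparable.
\end{proof}

\section{A lower bound for distortion}\label{sec:lower}

\begin{thm}\label{thm:lower}
For a horizontal submanifold, $n^2\omega(n)\preceq\Delta_H^G(n)$.
\end{thm}

The idea is to leave $\tilde S$ by a vector of length $n$ and then travel parallel to $\tilde S$, towards a wall where this vector has been stretched by about $\omega(n)$. We cross about $2n$ copies of that wall and then undo the stretching.

\begin{proof}
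Choose a finite set of edges whose maps $\lambda_e$ have common kernel $U$. The maximum of $|\lambda_e(u)|$ over this set is at least $c|\bar u|_{v_0}$. Hence there are an edge $e$ in the set, an element $h$ with $|h|_H\le n$, and a vector $u$ with $|u|_{v_0}=1$, such that $|\lambda_e(w(h)u)|\ge c\,\omega(n)$. By \eqref{eq:equiv}, the edge $f=h^{-1}e$ satisfies
\[
 |\lambda_f(u)|\ge c\,\omega(n).
\]
This edge is within $Cn$ of $v_0$. Let $f_1,\dots,f_k$ be the closed edge path that runs from $v_0$ through $f$, goes back and forth across $f$ another $n$ times, and returns to $v_0$. Then $k\le Cn$.

We unfold this into a path $e_i=h_if_i$ without backtracking, with vertices $v_0,\dots,v_k$ and with $w(h_i)=1$. At the same time we construct a path in $\tilde N$. Start at a base point $s_0\in S_{v_0}$, move along the fiber to $s_0+nu$, and put $h_0=1$.

Suppose we have reached a point $x\in X_{v_{i-1}}$ with $\delta(x)=nu$, where $v_{i-1}$ is the initial vertex of $h_{i-1}f_i$. By Lemma~\ref{lem:choice} there is $g\in H_{v_{i-1}}$ such that $e_i=gh_{i-1}f_i$ is not the reverse of $e_{i-1}$, and such that $\pi_{v_{i-1}}(x)$ is joined to $S_{e_i}$ by a path in $S_{v_{i-1}}$ of length at most $\rho$. Put $h_i=gh_{i-1}$. Since vertex stabilizers act trivially on $V$, we have $w(h_i)=1$. Follow the translate of this path in the level set $\delta=nu$, arriving at a point $x_i\in X_{e_i}$.

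The last vertex is $v_k=h_kv_0$, so $|nu|_{v_k}=n$ by \eqref{eq:equiv}. Return along the fiber from $x_k$ to the point $s_1=\pi_{v_k}(x_k)\in\tilde S$. The whole path from $s_0$ to $s_1$ has length at most $Cn$.

Put $a_i=\pi_{v_{i-1}}(x_i)$ and $b_i=\pi_{v_i}(x_i)$, with $b_0=s_0$ and $a_{k+1}=s_1$. These points satisfy the hypotheses of Lemma~\ref{lem:chain}. By \eqref{eq:wall} and \eqref{eq:equiv},
\[
 |a_i-b_i|=n|\lambda_{e_i}(u)|=n|\lambda_{f_i}(u)| .
\]
For at least $2n$ values of $i$, this is at least $cn\,\omega(n)$. Therefore
\[
 \dist_{\tilde S}(s_0,s_1)\ge cn^2\omega(n)-Cn .
\]
Since $s_1$ lies within a bounded distance of the orbit $Hs_0$ in $\tilde S$, the theorem follows.
\end{proof}

\section{Upper bounds for distortion}\label{sec:upper}

\begin{thm}\label{thm:upper}
For a horizontal submanifold, $\Delta_H^G(n)\preceq n^2\omega(n)$.
\end{thm}

\begin{proof}
Let $h\in H$ with $|h|_G\le n$. Join $(s_0,v_0)$ to $(hs_0,hv_0)$ by at most $Cn$ steps in $\tilde N$. All vertices visited are within $Cn$ of each other. A step across a wall does not change $\delta$. A step within $X_v$ changes $\delta$ by a vector of $|\cdot|_v$--norm at most $C$. Since $\delta(s_0)=0$, Lemma~\ref{lem:norms} gives
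\[
 \bigl|\overline{\delta(x)}\bigr|_v\le Cn\,\omega(Cn)
\]
for every marked point $(x,v)$ of the chain.

Now project each marked point $(x,v)$ to $\pi_v(x)\in\tilde S$. A step within a chamber moves the projection by at most $C$. By \eqref{eq:wall} and \eqref{eq:equiv}, a step across a wall $X_e$ moves it within $S_e$ by at most $Cn\,\omega(Cn)$. Hence $\dist_{\tilde S}(s_0,hs_0)\le Cn^2\omega(Cn)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorems~\ref{thm:lower} and~\ref{thm:upper}, and apply Proposition~\ref{prop:growth} to $\bar w(H)\le\GL(V/U)$.
\end{proof}

We turn to arbitrary subgroups when the bases are surfaces.

\begin{lem}\label{lem:product}
Let $\Phi$ be a free group of finite rank, and let $E=\langle x\rangle\times\Z^d$ with $x\in\Phi$. Every finitely generated subgroup $K\le\Phi\times\Z^d$ is undistorted, and $\dist(y,K\cap E)\le C\dist(y,K)+C$ for all $y\in E$.
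\end{lem}

\begin{proof}
The image $\bar K$ of $K$ in $\Phi$ is free and quasiconvex. A homomorphic section $\bar K\to K$ splits $K$ as $\bar K\times(K\cap\Z^d)$. The first coordinate of $k\in K$ has length at most $C|k|$ by quasiconvexity, and then so does the second. Thus $K$ is undistorted.

Suppose $k\in K$ is at distance $D$ from $y\in E$. Its image $\bar k$ is within $D$ of $\langle x\rangle$. So the geodesic from $1$ to $\bar k$ contains a point that is within $D+C$ of $\bar k$, and within $C$ of both $\langle x\rangle$ and $\bar K$. A point within $C$ of two subgroups is within a bounded distance of their intersection \cite[Proposition~9.4]{Hru10}. Hence right multiplication by an element of $\bar K$ of length at most $D+C$ moves $\bar k$ into $\langle x\rangle$. Lifting that element by the section moves $k$ into $K\cap E$, by a distance at most $CD+C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
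A finitely generated subgroup $H\le G$ acts cocompactly on a subtree $\mathbf T_H$. Its edge stabilizers are finitely generated, so its vertex stabilizers are too. For the vertices and edges of $\mathbf T_H$, choose equivariantly an $H_v$--orbit $Y_v\subset X_v$ and an $H_e$--orbit $Y_e\subset X_e$. Their union consists of finitely many free $H$--orbits, so it has an invariant metric $\dist_H$ quasi-isometric to $H$.

Let $\dist_v$ be the path metric of $X_v$. If $v$ is an endpoint of $e$, then $Y_e$ lies in a uniform neighborhood of $Y_v$, both for $\dist_v$ and for $\dist_H$. Lemma~\ref{lem:product} gives uniform constants such that
\begin{enumerate}
\item[(a)] $\dist_H\le C\dist_v+C$ on the union of $Y_v$ and the adjacent sets $Y_e$;
\item[(b)] $\dist_v(x,Y_e)\le C\dist_v(x,Y_v)+C$ for $x\in X_e$.
\end{enumerate}

Let $h\in H$ with $|h|_G\le n$, and let $y_0\in Y_{v_0}$. Join $(y_0,v_0)$ to $(hy_0,hv_0)$ by at most $Cn$ steps. If the resulting path enters and leaves a chamber through the same wall, replace that part by a segment in the wall. Walls are undistorted in chambers, so this multiplies the length by at most $C$. After at most $Cn$ replacements, we have a path of length at most $C^n$ that follows the geodesic $e_1,\dots,e_k$ from $v_0$ to $hv_0$. This geodesic lies in $\mathbf T_H$, and $k\le Cn$.

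Let $x_i\in X_{e_i}$ be the crossing points, and let $D_i$ be the distance from $x_i$ to $Y_{e_i}$ in the wall. By (b) we have $D_1\le C^n$ and $D_{i+1}\le C(D_i+C^n)$. So all $D_i$ are at most $C^n$, for a larger $C$. Choose $y_i\in Y_{e_i}$ nearest to $x_i$. By (a), consecutive terms of $y_0,y_1,\dots,y_k,hy_0$ are at $\dist_H$--distance at most $C^n$. Hence $|h|_H\le C^n$.
\end{proof}

\section{Surfaces with prescribed distortion}\label{sec:examples}

\subsection{Linear systems}

\begin{defn}
A \emph{system} of dimension $d\ge2$ is a finite connected graph with labeled oriented edges. Each label is the restriction of an element of $\SL_d(\Q)$ to a rational subspace of $\R^d$, and the reverse edge carries the inverse map.

A \emph{run} starts at any vertex with the vector $0$ and performs a sequence of operations of two kinds. A \emph{move} crosses an edge and applies its label to the current vector, which must lie in the domain of the label. A \emph{perturbation} adds an arbitrary vector. A run has \emph{cost at most $n$} if it has at most $n$ moves and its perturbations have total length at most $n$. The \emph{reach} $R(n)$ is the supremum of the norms of the vectors that occur in such runs.
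\end{defn}

Note that $n\le R(n)\le C^n$. Every isomorphism between proper rational subspaces that is defined over $\Q$ is an allowed label.

\begin{thm}\label{thm:system}
From a system of dimension $d$ one can effectively construct a closed $\pi_1$--injective surface in a closed nonpositively curved graph manifold of dimension $d+2$, whose distortion is equivalent to $nR(n)$.
\end{thm}

Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. For $i\ne j$ and $r\in\Q$, let $E_{ij}(r)$ be the transvection $u\mapsto u+ru_j\mathbf e_i$. A \emph{gate} of index $j$ is the identity map of the hyperplane $u_j=0$. A \emph{probe} of index $j$ is a loop labeled $E_{ij}(0)$. The indices are part of the label. A system is \emph{elementary} if all labels are transvections or gates, and every vertex has a probe of every index.

\begin{lem}\label{lem:elementary}
Every system can be turned into an elementary one, by subdividing edges and adding probes. The new reach $R'$ satisfies $R(n)\le R'(Cn)$ and $R'(n)\le CR(Cn)$.
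\end{lem}

\begin{proof}
The group $\SL_d(\Q)$ is generated by transvections, and it carries any rational subspace to a coordinate subspace. So each label is a composition of transvections and gates. Subdivide accordingly and add probes. The first inequality is clear.

For the second, consider a maximal part of a run inside one subdivided edge, and let $\varepsilon$ be the total length of its perturbations. Pull all vectors back to the vertex of entry, regarding gates as the identity of $\R^d$. The pulled-back vector changes by at most $C\varepsilon$. If this part does not traverse the edge, replace it by a perturbation. If it does, then the entering vector is within $C\varepsilon$ of each pulled-back gate hyperplane. Hence it is within $C\varepsilon$ of their intersection, which is the domain of the original label. We can then replace this part by one move and two perturbations of length at most $C\varepsilon$. The new run has cost at most $Cn$, and every omitted vector has norm at most $CR(Cn)$.
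\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
By Lemma~\ref{lem:elementary} we may assume that the system is elementary. Let $q$ be a common denominator of the parameters $r$.

{\bf The manifold.}
For each vertex $v$, let $F_v$ be a sphere with one hole for each oriented edge starting at $v$, and one further \emph{free} hole. Give it a hyperbolic metric with geodesic boundary circles of length one. Give $F_v\times T^d$ the product metric, where $T^d=\R^d/\Z^d$. Each boundary torus has coordinates $(\theta,u)$. Let $\sigma_j$ be the isometry that exchanges $\theta$ and $u_j$.

For an edge labeled $E_{ij}(r)$, glue the two corresponding tori by $\sigma_j$. For a gate of index $j$, take a hyperbolic pair of pants $\Pi$ with cuffs of length one. Let $\tau$ be the common perpendicular of two cuffs, and put $\theta=0$ at its feet. Glue the tori of $\Pi\times T^d$ over these two cuffs to the tori at the two ends of the edge, again by $\sigma_j$. The third cuff is free.

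Let $N$ be the double of the resulting manifold along the free tori. It is a closed graph manifold whose bases are the doubles of the $F_v$ and of the pairs of pants. All gluings are isometries of totally geodesic tori. So $\tilde N$ is $\CAT(0)$ and its chambers are convex.

{\bf The surface.}
Let $B_v\to F_v$ be a $q$--fold cyclic cover in which each non-free boundary circle has connected preimage. Parametrize each such preimage by $\theta\in\R/q\Z$. Map it to $T^d$ by
\[
 u=\theta(r\mathbf e_i-\mathbf e_j)\quad\text{for an edge labeled $E_{ij}(r)$},\qquad u=0\quad\text{for a gate}.
\]
Since $B_v$ has at least one more boundary circle, these maps extend to $B_v\to T^d$. This gives a horizontal block in $F_v\times T^d$.

The map $\sigma_j$ carries the curve for $E_{ij}(r)$ to the curve for $E_{ij}(-r)$, so the blocks match along transvection edges. At a gate, the two boundary curves become fiber circles in direction $\mathbf e_j$ over the feet of $\tau$, traversed $q$ times. Join them by the vertical annulus over $\tau$. Let $S\looparrowright N$ be the double of the resulting surface.

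The universal cover of each block or annulus embeds in a chamber, with distinct boundary lines in distinct walls. So the dual tree of $\tilde S$ maps locally injectively, hence injectively, to $\mathbf T$. Thus $\tilde S$ embeds in $\tilde N$, and $S$ is $\pi_1$--injective.

{\bf Crossing a wall.}
In the chambers that contain horizontal blocks of $\tilde S$, define $\pi_v$ and $\delta_v$ as in Section~\ref{sec:graph}. We now read $\delta_v$ in the standard coordinates $\R^d$ of its own chamber.

At a wall labeled $E_{ij}(r)$, the vector $(0,u)+u_j(1,r\mathbf e_i-\mathbf e_j)$ is sent by $\sigma_j$ to $(0,E_{ij}(r)u)$. So by \eqref{eq:wall}, crossing the wall applies $E_{ij}(r)$ to the displacement $u$. It moves the projection along $\tilde S$ by a distance comparable to $|u_j|$.

At a gate, $\tilde S$ crosses a chamber in a strip over a lift of $\tau$. Take points on the entry and exit walls, with coordinates $(\theta,u)$ and $(\theta',u')$ as seen from the adjacent horizontal chambers. We center the coordinates so that the strip joins $(\theta,0)$ to $(\theta,0)$ for all $\theta$. Then $u$ and $u'$ are the displacements. In the gate chamber, $u_j$ and $u'_j$ are the signed distances from the feet of a common perpendicular in the hyperbolic plane, and the other coordinates are fiber coordinates. So the distance $D$ between the two points satisfies
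\begin{equation}\label{eq:gate}
 |u_j|+|u-u'|+|\theta-\theta'|\le CD+C .
\end{equation}
Conversely, if $u_j=0$, then a path of bounded length joins $(\theta,u)$ on the entry wall to $(\theta,u)$ on the exit wall.

{\bf Upper bound.}
Let $s_0$ lie in a horizontal block of $\tilde S$, and let $h\in\pi_1(S)$ move $s_0$ a distance at most $n$ in $\tilde N$. By convexity, the geodesic from $s_0$ to $hs_0$ splits into at most $Cn$ segments, which lie in the successive chambers of a geodesic in the dual tree of $\tilde S$. Record the displacement along it. Segments in horizontal chambers give perturbations, and transvection walls give moves. By \eqref{eq:gate}, a segment in a gate chamber gives one move and two perturbations of length at most $CD+C$.

We obtain a run of cost at most $Cn$, so all displacements have norm at most $R(Cn)$. Now project to $\tilde S$. The segments contribute a total length of at most $Cn$, where we use \eqref{eq:gate} in the gate chambers. Each transvection wall contributes at most $CR(Cn)$. Hence $\dist_{\tilde S}(s_0,hs_0)\le CnR(Cn)$.

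{\bf Lower bound.}
Take a run of cost at most $n$ that ends at a vector $u$ with $|u|\ge R(n)/2$. Choose $j$ with $|u_j|\ge cR(n)$. Go $n$ times around a probe of index $j$, and then perform the original run backwards. This run has cost at most $3n$ and ends at $0$.

We follow it by a path in $\tilde N$ that starts on $\tilde S$. For a perturbation, move along the fiber. For a move, travel a bounded distance in a level set of $\delta_v$ to a wall of the required type, and cross that wall or the gate behind it. By Lemma~\ref{lem:choice}, the wall can be chosen different from the one through which we entered. The path has length at most $Cn$ and ends on $\tilde S$.

Collapsing the annuli of $S$ to circles induces a quasi-isometry of universal covers. After this collapse, the projections of the crossing points satisfy the hypotheses of Lemma~\ref{lem:chain}. Each of the $n$ probe crossings contributes at least $cR(n)$ to the sum in that lemma. So the endpoints are at distance at least $cnR(n)-Cn$ in $\tilde S$.
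\end{proof}

When $d\ge3$, general position allows us to homotope $S$ to an embedding.

\subsection{Horizontal examples}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take one vertex and one loop labeled $A\in\SL_d(\Z)$. Subdivide the loop into integer transvections, add probes, and apply the construction with $q=1$. There are no gates, and each piece contains one block, which is a section. So $S$ is horizontal and embedded. The probes force $U=0$, and the image of the dilation is $\langle A\rangle$. By Theorem~\ref{thm:main}, a unipotent $A$ with largest Jordan block of size $k+1$ gives distortion $n^{k+2}$. A matrix with an eigenvalue off the unit circle gives $2^n$.

It remains to prove separability. All maps $A_e$ are integral, so all the lattices $Z_v$ are identified with one lattice $\Z^d\subset V$. An element $g\in G$ carries $S_v$ to a translate of $S_{gv}$ by an element of $Z_{gv}$. So on $X_v$ we have $\delta\circ g=\alpha_g\circ\delta$, for an affine map $\alpha_g$ preserving $\Z^d$. Since $\delta$ maps each wall onto $V$, the map $\alpha_g$ does not depend on $v$.

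Thus $G$ acts affinely on $\Z^d$. The stabilizer of $0$ is the stabilizer of $\delta^{-1}(0)=\tilde S$, which is $H$ because $S$ is embedded. Therefore $H$ is the intersection, over $p\ge1$, of the stabilizers of $0$ in the finite sets $(\Z/p\Z)^d$.
\end{proof}

\subsection{Irrational powers and intermediate distortion}

Fix a rational number $a>1$ and let $b\in\{1,3\}$. Consider the system of dimension three with one vertex and two loops,
\[
 L(x,y,z)=(x,\,y,\,z+x),\qquad X(x,y,y)=(ax,\ ax+aby,\ 0).
\]
The map $X$ goes from the plane $z=y$ to the plane $z=0$. It multiplies $x$ by $a$, and it replaces the ratio $\kappa=y/x$ by $b\kappa+1$. Before $X$ can be used again, the loop $L$ must count up to this ratio.

\begin{prop}\label{prop:machine}
Let $\gamma=\log_3a$. If $b=3$, then $R(n)\sim n^{3+\gamma}$. If $b=1$, then $R(n)\sim2^{\sqrt n}$.
\end{prop}

\begin{proof}
We begin with the lower bounds. For $b=1$, applying $L^j$ and then $X$ takes $a^j(1,j,0)$ to $a^{j+1}(1,j+1,0)$. So $x=a^j$ is reached at cost $O(j^2)$.

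For $b=3$, put $x_j=n^2a^j$ and $\kappa_j=(3^j-1)/2$ for $j\in\Z$. Round $j$ will take $x_j(1,\kappa_j,0)$ to $x_{j+1}(1,\kappa_{j+1},0)$, by making $z=\kappa_jx_j$ and then applying $X$. For $j\ge0$ we use $L^{\kappa_j}$. For $j<0$ we have $|\kappa_j|<1/2$, and we let $\ell=\lceil\sqrt{x_j}\,\rceil$. Apply $L^{-\ell}$, add $\kappa_jx_j/\ell$ to $x$, apply $L^\ell$, and restore $x$. This costs $O(1+\sqrt{x_j})$. Start with a bounded perturbation, at the largest $j$ with $x_j\le1$, and continue until $j=\lfloor\log_3n\rfloor$. The total cost is $O(n)$, and at the end $y\ge cn^{3+\gamma}$.

For the upper bounds, fix a run of cost at most $n$. Call a move $X$ an \emph{ascent} and a move $X^{-1}$ a \emph{descent}. The \emph{level} is the number of ascents minus the number of descents so far. A \emph{passage} is the part of the run between two ascents that have no ascent or descent between them. Put $M(x,y)=(ax,ax+aby)$. The powers $M^{-i}$ with $i\ge0$ are uniformly bounded.

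During a passage with $\ell$ moves, $z$ goes from $0$ to $y$, while $x$ varies by at most $n$. So the final values of the passage satisfy
\begin{equation}\label{eq:passage}
 |y-px|\le2n^2\qquad\text{for some integer $p$ with $|p|\le\ell\le n$.}
\end{equation}

{\bf Claim:} Throughout the run, $|x|\le\sigma$, where $\sigma=Cn^{2+\gamma}$ if $b=3$ and $\sigma=Cn^2a^{C\sqrt n}$ if $b=1$.

Let $K$ be a large constant, and suppose that $|x|>Kn^2$ at some time $t_1$. Let $[t_0,t_1]$ be the longest interval ending at $t_1$ on which this holds. Then $|x(t_0)|\le aKn^2+n$. Measure levels from $t_0$, and let $I$ be the level at $t_1$. In this interval, a perturbation of length $\varepsilon$ multiplies $|x|$ by at most $1+\varepsilon/(Kn^2)$. Hence
\[
 |x(t_1)|\le Cn^2a^I .
\]
It remains to bound $I$, and we may assume $I\ge2$.

For $1\le j<I$, the last ascent to level $j$ in the interval is followed by a passage. Let $\ell_j$ be its number of moves, and let $(x_j,y_j)$ now denote its final values. After the first of these passages, the level stays at least $1$ until $t_1$. Since the negative powers of $M$ are bounded,
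\[
 (x_j,y_j)=M^{j-1}\bigl(x_1+O(n),\ y_1+O(n)\bigr),
\]
with constants independent of $j$ and $K$. Let $\kappa$ be the ratio of the second coordinate to the first in the vector to which $M^{j-1}$ is applied. Let $p$ be the integer in \eqref{eq:passage} for the first passage. Since $|x_1|>Kn^2$ and $|p|\le n$, we have $|\kappa-p|\le1/4$ once $K$ is large. Also \eqref{eq:passage} gives $|y_j/x_j|\le\ell_j+1$.

If $b=3$, then $y_j/x_j+1/2=3^{j-1}(\kappa+1/2)$, which has absolute value at least $3^{j-1}/4$. Taking $j=I-1$ gives $3^I\le Cn$, so $a^I\le Cn^\gamma$. If $b=1$, then $y_j/x_j=\kappa+j-1$, so $\ell_j\ge|p+j-1|-2$. Since $\sum\ell_j\le n$, we get $I\le C\sqrt n$. This proves the claim.

By \eqref{eq:passage}, we have $|y|\le3n\sigma$ at the end of every passage. Given a time $t$, let $t'$ be the end of the last passage completed by time $t$, or the start of the run if there is none. Between $t'$ and $t$ any two ascents are separated by a descent. So the level rises by at most one over every subinterval. Hence $(x,y)$ at time $t$ is a sum of images, under powers $M^i$ with $i\le1$, of its value at $t'$ and of the later perturbations. It follows that $|y|\le Cn\sigma$ at all times.

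Finally, $z$ equals $0$ or $y$ after each ascent or descent, and it changes by at most $n\sigma+n$ in between. Therefore $R(n)\le Cn\sigma$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}(2)]
Apply Theorem~\ref{thm:system} to these systems. The distortions are $n^{4+\gamma}$ and $n2^{\sqrt n}\sim2^{\sqrt n}$.
\end{proof}

\subsection{Undecidability}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Let $P\in\Z[t_1,\dots,t_r]$ have degree at most $D$, where $D\ge2$. Identify $\R^d$ with the dual of the space of polynomials of degree at most $D$, using the monomial basis. Let $\ev_k$ be evaluation at $k\in\Z^r$. The unit translations of the variables act by commuting unipotent integer matrices $T_1,\dots,T_r$, and $T_1^{k_1}\cdots T_r^{k_r}\ev_0=\ev_k$. A product of at most $n$ of the $T_i^{\pm1}$ has norm $O(n^D)$.

Take two vertices, each with loops $T_1,\dots,T_r$. Add an edge $f$ from the first to the second, labeled by the identity on $\{u\mid u(P)=0\}$. Add an edge $g$ from the second to the first, labeled by multiplication by $2$ on the line $\R\ev_0$.

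Suppose $P(k)=0$. Move from $\ev_0$ to $\ev_k$, cross $f$, return to $\ev_0$, and cross $g$. This doubles $\ev_0$ in a fixed number of moves, so $R$ is exponential.

Suppose instead that $P$ has no integer zero, and fix a run of cost at most $n$. Define ascents, descents and passages as before, with $g$ in place of $X$. A passage starts at some vector $x\ev_0$ and must cross $f$. At that moment the vector is $x\ev_k+O(n^{D+1})$ for some $k\in\Z^r$. Since $|P(k)|\ge1$, we get $|x|\le Cn^{D+1}$.

The coordinate $u(1)$ is preserved by $f$ and by the $T_i$. So it is $O(n^{D+1})$ at the end of every passage. Until the next passage is completed, the level rises by at most one over any interval. Hence $|u(1)|\le Cn^{D+1}$ at all times. At the start, and after each ascent or descent, we have $u=u(1)\ev_0$. Therefore $R(n)\le Cn^{2D+1}$.

Theorem~\ref{thm:system} now gives the required surface. By Matiyasevich's theorem \cite{Mat70}, no algorithm decides whether $P$ has an integer zero.
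\end{proof}

\subsection{Dimension four}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}(1)]
Put $\alpha=\log_2(2r)$. In $\Z^2$ let $p_0=(1,0)$, $p_1=(r,1)$ and $p_2=(r,-1)$. Let $F$ be a sphere with five holes, so that $\pi_1(F)$ is free on four boundary curves $x_1,x_1',x_2,x_2'$. In $F\times T^2$, glue the torus over $x_i$ to the torus over $x_i'$ by
\[
 p_0\mapsto p_i,\qquad (0,1)\mapsto x_i',\qquad x_i\mapsto p_0 .
\]
Let $G$ be the fundamental group. We show that the fiber group $\Z^2$ has distortion $n^\alpha$ in $G$. The double along the remaining boundary torus is a closed graph manifold that retracts onto the original one, so the fiber torus has the same distortion there.

We have $2rp_0=p_1+p_2$, and $p_1$ and $p_2$ are conjugate to $p_0$. By induction, $(2r)^jp_0$ has length $O(2^j)$ in $G$. This gives the lower bound, as in \cite{BB00}.

For the upper bound, define a subadditive function on $\R^2$ by
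\[
 \ell(u)=\inf\Bigl\{\,\sum_i|k_i|^{1/\alpha}\Bigm| u=k_0p_0+k_1p_1+k_2p_2,\ k_i\in\R\,\Bigr\}.
\]
It is comparable to $|u|^{1/\alpha}$. We claim that $\ell(tp_i)=|t|^{1/\alpha}$ for $i=0,1,2$. Since $2=(2r)^{1/\alpha}$, the decompositions of $p_0$ have cost $|1-2rs|^{1/\alpha}+|2rs|^{1/\alpha}\ge1$, for $s\in\R$. Those of $p_1$ and $p_2$ have cost at least $|1-s|^{1/\alpha}+|s|^{1/\alpha}\ge1$. The claim follows by homogeneity.

The group $G$ splits as a graph of groups with one vertex group $\Z^2$ and two vertex groups $\Z^3$. Each $\Z^3$ is joined to $\Z^2$ by two edges, whose groups $Q,Q'\le\Z^3$ are copies of $\Z^2$. The line $(Q\cap Q')\otimes\R$ is spanned by $p_0$ in one copy and by $p_i$ in the other. So the two copies $\ell_Q$ and $\ell_{Q'}$ of $\ell$ agree on it.

We prove by induction on $n$ that $\ell(u)\le Cn$ whenever $u\in\Z^2$ is represented by a word of length $n$ in the edges and the vertex generators. Cut the word at the returns of its path in the Bass--Serre tree to the initial vertex. By subadditivity, it suffices to treat a single excursion. Suppose it enters a $\Z^3$--vertex through an edge with group $Q$.

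At that vertex the word consists of $n_0$ generators of $\Z^3$, together with shorter excursions that represent elements of $Q$ or $Q'$. So $u=y+y'+z$ in $\Z^3$, with $y\in Q$, $y'\in Q'$ and $|z|=O(n_0)$. By induction, $\ell_Q(y)+\ell_{Q'}(y')\le C(n-n_0)$. Since $u\in Q$, the vector $y'$ is within $O(n_0)$ of the line $(Q\cap Q')\otimes\R$. Hence
\[
 \ell_Q(u)\le\ell_Q(y)+\ell_{Q'}(y')+C_0n_0,
\]
where $C_0$ is independent of $C$. Taking $C\ge C_0$ completes the induction. Thus $|u|=O(n^\alpha)$.
\end{proof}

\end{document}
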